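\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\bary}{bar}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\title{The Schur--Horn theorem for normal operators in II$_1$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove exact Schur--Horn theorems for normal operators, and for commuting self-adjoint tuples, in II$_1$ factors. We determine precisely when two spectral distributions force a tuple in a masa to be a diagonal of another tuple: they must admit an absolutely continuous martingale coupling. This proves the multivariable carpenter conjecture of Massey and Ravichandran, and it describes all diagonals of every diagonalizable normal operator. For an arbitrary normal operator and an arbitrary masa in a separable II$_1$ factor, we characterize the diagonals of the closed unitary orbit.
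\end{abstract}

\maketitle

\section{Introduction}

The Schur--Horn problem asks for the possible diagonals of an operator with given spectral data. In $B(\ell^2)$, Kadison \cite{K} solved it for projections and Jasper \cite{J} for self-adjoint operators with three point spectrum. The self-adjoint theory has since been carried through for finite spectrum \cite{BJ}, for all compact operators, and for large classes of noncompact operators \cite{BJ2}; see also \cite{Z}.

Much less is known for normal operators. When the three eigenvalues are not collinear, Arveson \cite{Ar} found obstructions of a new kind. Even for normal matrices the problem is open in size greater than three; see \cite{KS}. This paper treats normal operators in II$_1$ factors, the setting proposed by Kadison \cite{K} and Arveson--Kadison \cite{AK}.

Throughout, $M$ is a II$_1$ factor with trace $\tau$, $A\subset M$ is a maximal abelian $*$-subalgebra (masa), and $E\colon M\to A$ is the trace-preserving conditional expectation. A \emph{tuple} is a finite sequence $T=(T_1,\dots,T_n)$ of self-adjoint elements. Operations on tuples are coordinatewise. The set of \emph{diagonals} of $T$ is
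\[
\mathcal D(T)=\{E(u^*Tu):u\in M\text{ unitary}\}.
\]
A commuting tuple has a joint distribution $\law(T)$ with respect to $\tau$. The norm closure $\mathcal O(T)$ of its unitary orbit consists of the commuting tuples with the same law. We regard a normal operator as a commuting pair and identify $\C$ with $\R^2$.

All measures on $\R^n$ are compactly supported. For probability measures, write $\nu\prec\mu$ if $\int\varphi\,d\nu\le\int\varphi\,d\mu$ for every convex $\varphi$. This is multivariable majorization. By Strassen's theorem \cite{S}, it is equivalent to the existence of a \emph{martingale coupling}: a measure $\pi(ds,dy)$ with marginals $\nu$ and $\mu$ such that $\int f(s)(y-s)\,d\pi=0$ for all bounded Borel $f$. If $T$ is a commuting tuple and $a=E(T)$, then $\int f(s)g(y)\,d\pi=\tau(f(a)g(T))$ defines such a coupling. Hence $\law(a)\prec\law(T)$.

\subsection*{Previous results}
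Ravichandran \cite{R} proved the converse for one self-adjoint operator, in the form $E(\mathcal O(T))=\{a:\law(a)\prec\law(T)\}$. This settled Kadison's carpenter problem and the Arveson--Kadison conjecture. To my knowledge, the best results in several variables are the following.
\begin{itemize}
\item Massey and Ravichandran \cite{MR} showed that $\mathcal D(T)$ is norm dense in $\{a:\law(a)\prec\law(T)\}$. They obtained exact diagonals when \emph{both} $a$ and $T$ have finite spectrum, with partial extensions for special masas.
\item Kennedy and Skoufranis \cite{KS} independently proved an approximate multivariable carpenter theorem. They found the norm closure of $\mathcal D(T)$ for normal $T$ with three noncollinear spectral points.
\item Wen, Fang and Yao \cite{WFY} proved a pinching theorem which implies that the constant $\tau(T)$ is a diagonal of any tuple $T$.
\end{itemize}
Massey and Ravichandran conjectured an exact multivariable carpenter theorem. They also showed by an example that majorization does not suffice in general, and remarked that the nature of the obstructions was not understood.

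\subsection*{New results}
Write $\nu\lhd\mu$ if some martingale coupling of $\nu$ and $\mu$ is absolutely continuous with respect to $\nu\otimes\mu$.

\begin{main}\label{A}
For probability measures $\nu,\mu$ on $\R^n$, the following are equivalent.
\begin{enumerate}
\item[(i)] For every II$_1$ factor $M$, every masa $A$, every commuting tuple $T$ in $M$ with law $\mu$, and every tuple $a$ in $A$ with law $\nu$, we have $a\in\mathcal D(T)$.
\item[(ii)] $\nu\lhd\mu$.
\item[(iii)] There is a purely atomic probability measure $\rho$ with $\nu\prec\rho\prec\mu$.
\end{enumerate}
If $A$ and $B$ are the two generator masas of $L(\mathbb F_2)$ and $T$ lies in $B$, then $\mathcal D(T)=\{a:\law(a)\lhd\law(T)\}$.
\end{main}

The implication (ii)$\Rightarrow$(i) is a case of Theorem \ref{general}, which also covers noncommuting tuples.

\begin{maincor}\label{B}
Let $A$ be any masa in any II$_1$ factor $M$.
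\begin{enumerate}
\item \textup{(The multivariable carpenter conjecture of \cite{MR}.)} For any positive contractions $a_1,\dots,a_n\in A$ there are commuting projections $p_1,\dots,p_n\in M$ with $E(p_j)=a_j$. If $\sum a_j=1$, they can be chosen mutually orthogonal.
\item If $T$ is a commuting tuple with purely atomic law, then $\mathcal D(T)=\{a:\law(a)\prec\law(T)\}$. In particular, if $T$ is normal and $\sigma(T)$ consists of three noncollinear points, then
\[
\mathcal D(T)=\{a\in A:\ \sigma(a)\subset\conv\sigma(T),\ \tau(a)=\tau(T)\}.
\]
\item If $T$ is any commuting tuple and $a$ is a tuple in $A$ with $\law(a)\prec\law(T)$, then $(1-\varepsilon)a+\varepsilon\tau(T)\in\mathcal D(T)$ for every $0<\varepsilon\le1$.
\end{enumerate}
\end{maincor}

Next we answer the Arveson--Kadison question, which concerns the closed orbit, for an arbitrary normal operator. Write $\nu\unlhd\mu$ if some martingale coupling is absolutely continuous with respect to $\nu\otimes\mu$ off the diagonal $\{s=y\}$. Call $A$ \emph{coarse} if the $A$-bimodule $L^2(M)\ominus L^2(A)$ embeds in a multiple of $L^2(A)\otimes L^2(A)$; see \cite{P2}. The generator masas of free group factors are coarse.

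\begin{main}\label{C}
For every normal $T\in M$ and every masa $A$,
\[
E(\mathcal O(T))\supset\{a\in A:\law(a)\unlhd\law(T)\}.
\]
Equality holds if $M$ has separable predual and $A$ is coarse. Thus $\unlhd$ is exactly the condition on the two laws that guarantees $a\in E(\mathcal O(T))$ for all inclusions $A\subset M$.
\end{main}

For a general masa the answer is not determined by the two laws (Example \ref{parity}). The last theorem identifies the extra information. Suppose that $M$ has separable predual and that $A\subset\mathcal N\subset M$ is an intermediate von Neumann algebra. The center of $\mathcal N$ lies in $A$. So the central decomposition $\mathcal N=\int^\oplus\mathcal N_\omega\,d\omega$, over the probability measure induced by $\tau$, also decomposes $A$ into masas $A_\omega\subset\mathcal N_\omega$, and each $a\in A$ into elements $a_\omega$.

\begin{main}\label{D}
Let $M$ have separable predual, let $A$ be any masa, let $T\in M$ be normal, and let $a\in A$. Then $a\in E(\mathcal O(T))$ if and only if there are an intermediate algebra $\mathcal N$ and a measurable decomposition $\law(T)=\int\mu_\omega\,d\omega$ into probability measures such that, for almost every $\omega$, one of the following holds:
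\begin{enumerate}
\item $\mathcal N_\omega$ is of type II$_1$ and $\law(a_\omega)\lhd\mu_\omega$;
\item $\mathcal N_\omega$ is of type II$_1$, $\mu_\omega$ is carried by a line, and $\law(a_\omega)\prec\mu_\omega$;
\item $\mathcal N_\omega\cong M_k(\C)$, $\mu_\omega=\frac1k\sum_{j=1}^k\delta_{y_j}$ with $y_1,\dots,y_k$ collinear, and $\law(a_\omega)\prec\mu_\omega$.
\end{enumerate}
\end{main}

Conditions (2) and (3) are ordinary one-variable majorization. In particular, the unsolved problem for normal matrices plays no role for a single normal operator in a II$_1$ factor. It does reappear for closed orbits of commuting triples (Example \ref{triples}). We do not solve the problem for normal matrices or for normal operators in $B(\ell^2)$.

\subsection*{Method}
As in \cite{R}, we build the unitary as a sum of partial solutions. In several variables the unsolved corner no longer carries a commuting tuple, so we work with noncommuting tuples from the start. An approximate solution is made exact, off a set of small measure, by rotating it against a small reservoir that can be reused many times. Conservation of the trace then lets the leftover corner be absorbed in the next step. This is done in Section 3, and Section 4 relates it to martingale couplings. Section 5 proves the structure theorem behind the necessity parts of Theorems \ref{C} and \ref{D}. We do not use the results of \cite{R,MR,KS,WFY}.

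\section{Two preliminary lemmas}

Write $A=L^\infty(X,P)$, with $\tau$ given by the probability measure $P$, and identify projections in $A$ with measurable sets. In Sections 2 and 3, $T$ is a fixed $n$-tuple in $M$, \emph{not assumed to commute}. The \emph{mean} of a nonzero projection $p\in M$ is
\[
t(p)=\tau(pT)/\tau(p)\in\R^n .
\]
The first lemma is a form of Lyapunov's theorem. The proof is Lindenstrauss's \cite{L}.

\begin{lem}\label{lyap}
Let $(b_j)$ be a finite or countable commuting family of positive elements whose sum is a projection $q$. Then there are projections $p_j$ with $\sum p_j=q$, $\tau(p_j)=\tau(b_j)$ and $\tau(p_jT)=\tau(b_jT)$.

In particular, a nonzero projection $q$ can be split into pieces with any prescribed positive traces of sum $\tau(q)$, all with mean $t(q)$.
\end{lem}

\begin{proof}
Let $C$ be a masa of $qMq$ containing the $b_j$. It is diffuse. Consider the families $(c_j)$ in $C_+$ with $\sum c_j\le q$, $\tau(c_j)=\tau(b_j)$ and $\tau(c_jT)=\tau(b_jT)$. They form a nonempty convex set which is compact in the product weak$^*$ topology. The trace conditions force $\sum c_j=q$.

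Let $(c_j)$ be an extreme point. If the $c_j$ are not all projections, there are $j\ne k$, $\delta>0$ and a nonzero projection $f\in C$ with $c_j,c_k\ge\delta f$. Since $Cf$ is infinite dimensional, it contains a nonzero self-adjoint $g$ with $\|g\|\le\delta$, $\tau(g)=0$ and $\tau(gT)=0$. Replacing $(c_j,c_k)$ by $(c_j\pm g,c_k\mp g)$ contradicts extremality.

For the last assertion, take the $b_j$ to be scalar multiples of $q$.
\end{proof}

The second lemma is an elementary instance of Popa's asymptotic orthogonalization \cite{P1}.

\begin{lem}\label{random}
Let $f\in A$ and $r\in M$ be nonzero projections of equal trace, let $F\subset M$ be finite, and let $\varepsilon>0$. There is $w\in M$ with $w^*w=f$ and $ww^*=r$ such that
\[
\Big\|E(w^*xw)-\frac{\tau(rx)}{\tau(r)}f\Big\|_2<\varepsilon
\quad\text{and}\quad \|E(xw)\|_2<\varepsilon\qquad(x\in F).
\]
\end{lem}

\begin{proof}
Fix a partial isometry $w_0$ from $f$ to $r$, and look for $w=w_0u$ with $u$ unitary in $fMf$. Replacing $F$ by the elements $w_0^*xw_0$ and $fxw_0$, we reduce to the case $f=r=1$.

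Write $M=M_K(Q)$ with the diagonal matrix units in $A$, and give $Q$ its normalized trace. By Dixmier's averaging theorem, there is a random unitary $z\in Q$, taking finitely many values, such that
\[
\|\mathbb E(z^*x_{jj}z)-\tau_Q(x_{jj})\|\le 1/K\qquad(x\in F,\ 1\le j\le K).
\]
Multiply $z$ by an independent uniformly distributed scalar of modulus one, and let $z_1,\dots,z_K$ be independent copies of the result. Let $\zeta$ be a primitive $K$th root of unity, and define a unitary $u$ by $u_{jl}=K^{-1/2}\zeta^{jl}z_j$. Then
\[
(u^*xu)_{ll}=\frac1K\sum_jz_j^*x_{jj}z_j+\frac1K\sum_{j\ne k}\zeta^{(k-j)l}z_j^*x_{jk}z_k,
\qquad
(xu)_{ll}=\frac1{\sqrt K}\sum_k\zeta^{kl}x_{lk}z_k .
\]
Regard the three normalized sums as random vectors in $L^2(Q)$. The first has expectation within $1/K$ of $\tau(x)$ and variance at most $\|x\|^2/K$. In each of the other two, the random phases make the terms orthogonal in expectation. Since $\sum_k\|x_{jk}\|_2^2\le\|x\|^2$ for each $j$, both have mean square at most $\|x\|^2/K$.

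The map $E$ is an $L^2$-contraction that factors through the block diagonal. Therefore
\[
\mathbb E\sum_{x\in F}\big(\|E(u^*xu)-\tau(x)\|_2^2+\|E(xu)\|_2^2\big)=O(1/K).
\]
For large $K$, some value of $u$ has the required properties.
\end{proof}

\section{The exact construction}

Fix an $n$-tuple $a$ in $A$. Let $e\in A$ and $q\in M$ be nonzero projections. A \emph{solution} for $(e,q)$ is an element $v\in M$ with
\[
v^*v=e,\qquad vv^*=q,\qquad E(v^*Tv)=ae .
\]
A \emph{partial solution} is a solution for a pair $(e',q')$ with $e'\le e$ and $q'\le q$. A sum of solutions with orthogonal initial projections and orthogonal final projections is again a solution, because $E$ kills the cross terms.

A \emph{representation} of $(e,q)$ consists of finitely many nonzero projections $p_1,\dots,p_J$ with sum $q$, together with weights $\lambda_j\in Ae$, such that for some $\delta>0$
\[
\lambda_j\ge\delta e,\qquad \sum_j\lambda_j=e,\qquad \tau(\lambda_j)=\tau(p_j),\qquad \sum_j\lambda_jt_j=ae,
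\]
where $t_j=t(p_j)$. These conditions imply
\begin{equation}\label{balance}
\tau(e)=\tau(q),\qquad\tau(ae)=\tau(qT).
\end{equation}
The representation is \emph{full} if the $t_j$ affinely span $\R^n$.

\begin{prop}\label{core}
Every pair that has a representation has a solution.
\end{prop}

Representations can be \emph{subdivided}. Given a finite partition $e=\sum e_\alpha$ into nonzero projections of $A$, use Lemma \ref{lyap} to write $p_j=\sum_\alpha p_{j\alpha}$ with $\tau(p_{j\alpha})=\tau(\lambda_je_\alpha)$ and $t(p_{j\alpha})=t_j$. Put $q_\alpha=\sum_jp_{j\alpha}$. Then $(p_{j\alpha},\lambda_je_\alpha)_j$ represents $(e_\alpha,q_\alpha)$, with the same $\delta$ and the same means.

\begin{lem}\label{full}
It suffices to prove Proposition \ref{core} for full representations.
\end{lem}

\begin{proof}
Let $V$ be the affine hull of $\{t(p):0\ne p\le q\}$. An affine function $\ell$ vanishes on $V$ if and only if $q\ell(T)q=0$. In that case $\ell(a)e=0$ as well, so $E(v^*\ell(T)v)=\ell(a)e$ for every partial isometry $v$ from $e$ to $q$. If $V$ is a point, any such $v$ is a solution. Otherwise we make an affine change of coordinates and delete the coordinates that vanish on $V$. So we may assume $V=\R^n$.

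Choose a representation whose means have affine span of the largest possible dimension. Suppose it is not full. Then a nonzero affine function $\ell$ vanishes at every $t_j$, and $S=q\ell(T)q\ne0$.

Take an integer $K>2/\delta$. Split each $p_j$ into $K$ projections $p_{jk}$ of equal trace and mean $t_j$, and put $q_k=\sum_jp_{jk}$. Since $S\ne0$, there are $k\ne l$ such that $r=q_k+q_l$ satisfies $rSr\ne0$. Write $r=r_1+r_2$ with $r_1,r_2$ nonzero projections and $\tau(r_1S)\neq0$. Use the projections and weights
\[
\Big(p_j-p_{jk}-p_{jl},\ \lambda_j-\frac{2\tau(p_j)}{K\tau(q)}e\Big)_{1\le j\le J},
\qquad
\Big(r_i,\ \frac{\tau(r_i)}{\tau(q)}e\Big)_{i=1,2}.
\]
They form a representation, because $\tau(r)=\frac2K\tau(q)$ and $\tau(rT)=\frac2K\tau(qT)$. Its means include all the $t_j$ and also $t(r_1)$, where $\ell$ does not vanish. This contradicts maximality.
\end{proof}

\begin{lem}\label{approx}
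If $(e,q)$ has a representation, then there are partial isometries $v$ from $e$ to $q$ with $\|E(v^*Tv)-ae\|_2$ arbitrarily small.
\end{lem}

\begin{proof}
Subdivide along a finite partition on whose pieces $a$ is nearly constant. By \eqref{balance}, $t(q_\alpha)$ is the average of $a$ over $e_\alpha$. Apply Lemma \ref{random} to each pair $(e_\alpha,q_\alpha)$ and add the resulting partial isometries.
\end{proof}

The error will be removed pointwise on $X$, using the following finite dimensional fact.

\begin{lem}\label{ift}
Let $t_1,\dots,t_J$ affinely span $\R^n$, let $\delta>0$, and put $\Lambda=\{\lambda\in\R^J:\lambda_j\ge\delta,\ \sum\lambda_j=1\}$. Consider matrices $G=(G_{jk})_{j,k=0}^J$ with entries in $\R^n$, and let
\[
G^\lambda=\operatorname{diag}\Big(\sum_{j=1}^J\lambda_jt_j,\ t_1,\dots,t_J\Big).
\]
For every $\varepsilon>0$ there are $\gamma(\varepsilon)>0$ and a Borel map $(\lambda,G)\mapsto O\in SO(J+1)$, defined for $\lambda\in\Lambda$ and $|G-G^\lambda|<\gamma(\varepsilon)$, such that $\|O-1\|<\varepsilon$ and the column $c_j=O_{j0}$ satisfies
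\begin{equation}\label{quad}
\sum_{j,k=0}^Jc_jc_kG_{jk}=\sum_{j=1}^J\lambda_jt_j .
\end{equation}
\end{lem}

\begin{proof}
Fix $s\in(0,1)$ so small that the unit vectors
\[
c^\lambda=(\sqrt{1-s},\sqrt{s\lambda_1},\dots,\sqrt{s\lambda_J})
\]
lie within $\varepsilon/2$ of $(1,0,\dots,0)$. The vector $c^\lambda$ solves \eqref{quad} for $G=G^\lambda$. Its coordinates are positive, so near $c^\lambda$ the map $c\mapsto(c_j^2)$ is a diffeomorphism from the unit sphere to the hyperplane of vectors with sum one. Since the $t_j$ affinely span $\R^n$, the map $c\mapsto\sum c_jc_kG^\lambda_{jk}$ from the sphere to $\R^n$ is a submersion at $c^\lambda$.

The implicit function theorem gives an open neighborhood of $(\lambda,G^\lambda)$ on which \eqref{quad} has a continuous unit vector solution $c$ within $\varepsilon/2$ of $c^\lambda$. Finitely many such neighborhoods cover the compact set $\{(\lambda,G^\lambda):\lambda\in\Lambda\}$, and hence cover a uniform neighborhood of it. At each point use the first one that applies. Let $O$ be the rotation that takes $(1,0,\dots,0)$ to $c$ and fixes the orthogonal complement of their span. Then $\|O-1\|=|c-(1,0,\dots,0)|<\varepsilon$.
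\end{proof}

\begin{lem}\label{almost}
If $(e,q)$ has a full representation and $\eta>0$, then there is a partial solution $v$ with $\tau(e-v^*v)<\eta$.
\end{lem}

\begin{proof}
Subdivide into $(e_0,q_0)$ and $(e_1,q_1)$ with $\tau(e_0)<\eta/2$. Partition $e_1=f_1+\dots+f_K$ in $A$ into projections of a common trace $\theta\le\min_j\tau(p_{j0})$. The integer $K$ is now fixed.

We claim that for each $l=0,\dots,K$ there are sequences, indexed by $N$, of partial isometries $v_N$ with $v_N^*v_N=e_1$ and of projections $r_{1,N},\dots,r_{J,N}$ of trace $\theta$, with the following properties.
\begin{enumerate}
\item[(a)] $v_Nv_N^*,r_{1,N},\dots,r_{J,N}$ are mutually orthogonal subprojections of $q$.
\item[(b)] $\|E(v_N^*Tv_N)-ae_1\|_2\to0$, and $t(r_{j,N})\to t_j$ for each $j$.
\item[(c)] The subset of $f_1+\dots+f_l$ on which $E(v_N^*Tv_N)\ne a$ has measure tending to $0$.
\end{enumerate}
For $l=0$, take $v_N$ from Lemma \ref{approx} applied to $(e_1,q_1)$. Take $r_{j,N}\le p_{j0}$ of trace $\theta$ and mean $t_j$, using Lemma \ref{lyap}.

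Assume the claim for $l-1$ and put $f=f_l$. We suppress the index $N$. Set $w_0=vf$. By Lemma \ref{random}, choose successively $w_1,\dots,w_J$ with $w_j^*w_j=f$ and $w_jw_j^*=r_j$ such that
\[
\|E(w_j^*Tw_j)-t(r_j)f\|_2<1/N,\qquad\|E(w_k^*Tw_j)\|_2<1/N\quad(0\le k<j).
\]
Put $G_{jk}=\operatorname{Re}E(w_j^*Tw_k)$, and let $\lambda(x)$ be the vector of weights at $x$. By (b), $G(x)-G^{\lambda(x)}\to0$ in measure on $f$. Choose $\varepsilon_N\to0$ so slowly that the set
\[
Y_N=\{x\in f:|G(x)-G^{\lambda(x)}|\ge\gamma(\varepsilon_N)\}
\]
has measure tending to $0$. Let $O(x)$ be given by Lemma \ref{ift} on $f\setminus Y_N$, and let $O(x)=1$ on $Y_N$. The entries of $O$ lie in $Af$. Since $w_j^*w_k=\delta_{jk}f$, the element
\[
U=\sum_{j,k=0}^Jw_jO_{jk}w_k^*+1-\sum_{j=0}^Jw_jw_j^*
\]
is a unitary. It commutes with $q$, and $\|U-1\|\le\varepsilon_N$.

Replace $v$ by $Uv$ and $r_j$ by $Ur_jU^*$. Properties (a) and (b) persist. Since $Uv(e_1-f)=v(e_1-f)$, the diagonal is unchanged outside $f$. On $f$ we have $Uvf=\sum_jw_jc_j$, where $c_j=O_{j0}\in Af$ is real. Hence
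\[
E\big((Uv)^*T(Uv)\big)f=\sum_{j,k}c_jc_kE(w_j^*Tw_k)=\sum_{j,k}c_jc_kG_{jk}.
\]
By \eqref{quad}, this equals $a$ on $f\setminus Y_N$. This proves (c) for $l$, and the claim follows.

Finally take $l=K$ and $N$ large. The set $e'\le e_1$ on which $E(v_N^*Tv_N)=a$ satisfies $\tau(e-e')<\eta$, and $v_Ne'$ is a partial solution.
\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
By Lemma \ref{full}, assume that the representation is full. Subdivide it into $(e_1,q_1)$ and $(e_2,q_2)$ with $\tau(e_1)=\tau(e_2)$. Lemma \ref{almost} gives a partial solution $v$ for $(e_1,q_1)$ whose remainders $e_3=e_1-v^*v$ and $q_3=q_1-vv^*$ satisfy $\tau(e_3)<\delta\tau(e)/4$. Put
\[
e'=e_2+e_3=e-v^*v,\qquad q'=q_2+q_3=q-vv^* .
\]
Then $\frac12\tau(e)\le\tau(e')\le\frac34\tau(e)$.

We show that $(e',q')$ again has a full representation. This is clear if $e_3=0$. Otherwise, \eqref{balance} for $(e_1,q_1)$ and the identity $\tau(vv^*T)=\tau(av^*v)$ give
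\[
\tau(q_3)=\tau(e_3),\qquad\tau(q_3T)=\tau(ae_3)=\sum_j\tau(\lambda_je_3)t_j .
\]
Use the projections and weights
\[
\Big(p_{j2},\ \Big(\lambda_j-\frac{\tau(\lambda_je_3)}{\tau(e')}\Big)e'\Big)_{1\le j\le J},
\qquad
\Big(q_3,\ \frac{\tau(e_3)}{\tau(e')}e'\Big).
\]
The first $J$ weights are at least $\frac\delta2e'$, and the last is a positive multiple of $e'$. The weights sum to $e'$, and each has the same trace as its projection. By the formula for $\tau(q_3T)$, the weighted sum of the means is $ae'$. The means include all the $t_j$. So this is a full representation.

Now repeat the step with $(e',q')$, and continue. We obtain partial solutions $v_1,v_2,\dots$ with orthogonal initial projections and orthogonal final projections. After $k$ steps both remainders have trace at most $(3/4)^k$. The strongly convergent sum $\sum v_k$ is therefore a solution for $(e,q)$.
\end{proof}

\section{Martingale couplings and the proof of Theorem \ref{A}}

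For a probability measure $m$ on $\R^n$, let $\bary(m)$ be its barycenter and $L(m)$ the affine hull of its support. Since $L(m)$ is $\bary(m)$ plus the range of the covariance matrix, it depends measurably on $m$.

Let $a$ be an essentially bounded $\R^n$-valued function on a probability space $(X,P)$. A \emph{kernel for $a$} is a measurable family $(m_x)$ of probability measures on a fixed compact set such that $\bary(m_x)=a(x)$ almost everywhere. Its \emph{marginal} is $\mu=\int m_x\,dP$. Such a kernel gives the martingale coupling $\int\delta_{a(x)}\otimes m_x\,dP$ of $\law(a)$ and $\mu$. Conversely, a martingale coupling with disintegration $(\pi_s)$ gives the kernel $m_x=\pi_{a(x)}$. On a subset of $X$ of positive measure we use the normalized restriction of $P$. Null sets are discarded without comment.

\begin{lem}\label{hulls}
For fixed $\mu$, the set $\{L(m):m\ll\mu\}$ is countable.
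\end{lem}

\begin{proof}
We define countable families $\mathcal L_d$ of affine subspaces inductively. Let $U_{d-1}$ be the union of the members of $\mathcal L_0,\dots,\mathcal L_{d-1}$, with $U_{-1}=\emptyset$. Let $\mathcal L_d$ consist of the $d$-dimensional affine subspaces $L$ with $\mu(L\setminus U_{d-1})>0$. Every affine subspace of dimension less than $d$ is contained in $U_{d-1}$ up to a null set. So the sets $L\setminus U_{d-1}$, $L\in\mathcal L_d$, are disjoint up to null sets, and $\mathcal L_d$ is countable. Put $\mathcal L=\bigcup_d\mathcal L_d$.

Every affine subspace $V$ is, up to a null set, the union of the members of $\mathcal L$ that it contains. This follows by induction on $d=\dim V$. Either $V\in\mathcal L_d$, or $V$ agrees up to a null set with $V\cap U_{d-1}$, which is a countable union of affine subspaces of lower dimension.

Hence, if $m\ll\mu$, then $L(m)$ is the affine hull of the members of $\mathcal L$ that it contains. Finitely many of them suffice to span it.
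\end{proof}

\begin{lem}\label{reg}
Let $m$ be a kernel for $a$ with marginal $\mu$, and suppose that $L(m_x)$ takes only countably many values. Then there are a countable partition $(X_i)$ of $X$ into sets of positive measure and a kernel $m'$ for $a$ with the following properties, where $\overline m_i$ is the average of $m_x$ over $X_i$.
\begin{enumerate}
\item[(a)] The average of $m'_x$ over $X_i$ is $\overline m_i$, and $\frac12\overline m_i\le m'_x\le\frac32\overline m_i$ for $x\in X_i$.
\item[(b)] On $X_i$ we have a finite sum $m'_x=\sum_j\lambda_{ij}(x)\mu_{ij}$. The $\mu_{ij}$ are probability measures, and the $\lambda_{ij}$ are measurable, have sum $1$, and are bounded below by some $\delta_i>0$.
\end{enumerate}
In particular, $\law(a)\lhd\mu$.
\end{lem}

\begin{proof}
Let $R>0$ bound the diameter of $\supp\mu$. First partition $X$ so that $L(m_x)$ is a fixed subspace $L$ on each piece. If $L$ is a point, keep $m'=m$ there.

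Otherwise identify $L$ isometrically with $\R^d$. Partition further so that on each piece the covariance of $m_x$ is at least $\kappa I$, for some $\kappa>0$ depending on the piece. Partition once more so that the range of $a$ on each piece has diameter at most $\kappa/(2dR)$.

On such a piece $X_i$, let $\bar a$ and $\Sigma$ be the barycenter and covariance of $\overline m_i$. Then $\bar a$ is the average of $a$ over $X_i$, and $\Sigma\ge\kappa I$. Define
\[
h(x)=\Sigma^{-1}(a(x)-\bar a),\qquad m'_x(dy)=\big(1+\langle h(x),y-\bar a\rangle\big)\,\overline m_i(dy).
\]
The measure $m'_x$ has mass $1$ and barycenter $\bar a+\Sigma h(x)=a(x)$. Property (a) holds because $|h|\le1/(2dR)$ and $h$ has average zero. Property (b) follows from the identity
\[
m'_x(dy)=\sum_{k=1}^d\sum_{\pm}\frac{1\pm dRh_k(x)}{2d}\,\Big(1\pm\frac{y_k-\bar a_k}{R}\Big)\overline m_i(dy),
\]
in which all the weights are at least $1/(4d)$.

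By (a), $m'$ has marginal $\mu$ and $m'_x\ll\mu$. By Fubini's theorem, its coupling is absolutely continuous with respect to $\law(a)\otimes\mu$.
\end{proof}

\begin{thm}\label{general}
Let $T$ be any tuple in $M$, not necessarily commuting. Let $B\subset M$ be a unital abelian von Neumann subalgebra, with trace-preserving expectation $E_B$. If $a$ is a tuple in $A$ with $\law(a)\lhd\law(E_B(T))$, then $a\in\mathcal D(T)$.
\end{thm}

\begin{proof}
Put $S=E_B(T)$ and $\mu=\law(S)$. By hypothesis, $a$ has a kernel with marginal $\mu$ and $m_x\ll\mu$. Apply Lemmas \ref{hulls} and \ref{reg}, and put $c_{ij}=\int_{X_i}\lambda_{ij}\,dP$. Then $\mu=\sum c_{ij}\mu_{ij}$. The positive elements
\[
b_{ij}=c_{ij}\frac{d\mu_{ij}}{d\mu}(S)\in B
\]
sum to $1$. They satisfy $\tau(b_{ij})=c_{ij}$ and $\tau(b_{ij}T)=\tau(b_{ij}S)=c_{ij}\bary(\mu_{ij})$. Lemma \ref{lyap} gives projections $p_{ij}$ with sum $1$, traces $c_{ij}$ and means $\bary(\mu_{ij})$.

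For each $i$, the finite family $(p_{ij},\lambda_{ij})_j$ is a representation of $(1_{X_i},\sum_jp_{ij})$. Proposition \ref{core} gives a solution $v_i$ for this pair. Then $u=\sum_iv_i$ is a unitary with $E(u^*Tu)=a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
(ii)$\Rightarrow$(i). Apply Theorem \ref{general} with $B$ generated by $T$.

(ii)$\Rightarrow$(iii). Apply Lemmas \ref{hulls} and \ref{reg} to the identity function on $(\R^n,\nu)$. With $c_{ij}$ as above, put $\rho=\sum c_{ij}\delta_{\bary(\mu_{ij})}$. Jensen's inequality gives $\nu\prec\rho\prec\mu$.

(iii)$\Rightarrow$(ii). If $(\pi_t)$ disintegrates a martingale coupling of $\rho$ and $\mu$, then $\rho(\{t\})\pi_t\le\mu$ for each atom $t$. Compose this with a martingale coupling of $\nu$ and $\rho$. The conditional measures of the composite are countable mixtures of the $\pi_t$, so they are absolutely continuous with respect to $\mu$.

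It remains to prove (i)$\Rightarrow$(ii) and the last assertion. Let $g,h$ be the generators of $\mathbb F_2$, and let $A$ and $B$ be the masas they generate. Both are diffuse, so they contain tuples with any prescribed laws. For each $w\in\mathbb F_2$ the elements $h^kwg^l$, $(k,l)\in\mathbb Z^2$, are distinct. Hence $\ell^2(\mathbb F_2)$ is a multiple of $L^2(B)\otimes L^2(A)$ as a $B$--$A$ bimodule.

Suppose that $T$ lies in $B$ and $a=E(u^*Tu)$. Let $\pi$ be the joint spectral measure, at the vector $u$, of right multiplication by $a$ and left multiplication by $T$. The bimodule decomposition gives $\pi\ll\law(a)\otimes\law(T)$. The formula
\[
\int\varphi(s)\psi(y)\,d\pi=\tau\big(u^*\psi(T)u\,\varphi(a)\big)
\]
shows that $\pi$ is a martingale coupling. Thus $\law(a)\lhd\law(T)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
For (2), take $\rho=\law(T)$ in Theorem \ref{A}. In the three point case, barycentric coordinates give a kernel for any $a$ with values in the triangle. Its marginal is the unique probability measure on the vertices with barycenter $\tau(a)$. This is $\law(T)$ exactly when $\tau(a)=\tau(T)$.

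For (1), let $m_x$ be the product measure on $\{0,1\}^n$ with barycenter $a(x)$. If $\sum a_j=1$, use instead the measure giving mass $a_j(x)$ to the $j$th standard basis vector. Choose a commuting tuple $T$ whose law is the marginal of $m$. Its entries are projections, and they are mutually orthogonal in the second case. Now apply (2).

For (3), let $m$ be a kernel for $a$ with marginal $\mu=\law(T)$. Then $(1-\varepsilon)m_x+\varepsilon\mu$ is a kernel for $(1-\varepsilon)a+\varepsilon\tau(T)$. It has marginal $\mu$ and constant affine hull $L(\mu)$. Apply Lemma \ref{reg} and Theorem \ref{A}.
\end{proof}

\begin{lem}\label{closed}
Let $a$ be a tuple in $A$, and let $m$ be a kernel for $a$ with marginal $\mu$. Suppose that only countably many subspaces of positive dimension occur among the $L(m_x)$. Then $a=E(T)$ for some commuting tuple $T$ with law $\mu$.
\end{lem}

\begin{proof}
Let $e$ be the set where $m_x\ne\delta_{a(x)}$. If $e=0$, take $T=a$. Otherwise let $\mu_e$ be the average of $m_x$ over $e$. Lemma \ref{reg} and Theorem \ref{A}, applied in $eMe$, give a commuting tuple $S$ in $eMe$ with law $\mu_e$ and $E(S)=ae$. Take $T=S+a(1-e)$.
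\end{proof}

For $n=1$ the countability hypothesis is automatic, so this lemma contains Ravichandran's theorem.

\section{The structure of a normal operator relative to a masa}

\begin{prop}\label{structure}
Let $M$ have separable predual, let $T=T_1+iT_2$ be normal, and let $a=E(T)$. There are projections $e_0,e_1,e_2\in A$, commuting with $T$ and with sum $1$, that have the following properties.
\begin{enumerate}
\item[(0)] $Te_0=ae_0$.
\item[(1)] If $e_1\ne0$, there is a diffuse von Neumann algebra $Z\subset Ae_1$, with unit $e_1$, that commutes with $T$. It contains self-adjoint elements $\alpha,\beta,\gamma$ with $\alpha^2+\beta^2=e_1$ and $\alpha T_1+\beta T_2+\gamma=0$.
\item[(2)] If $e_2\ne0$, then $\law(ae_2)\lhd\law(Te_2)$, where the laws are computed in $e_2Me_2$.
\end{enumerate}
\end{prop}

The proof enlarges the supports of a kernel as far as possible. This idea comes from the theory of irreducible components of martingale transport; see \cite{DT}.

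\begin{proof}
Take $X=[0,1]$ and $\mu=\law(T)$. The formula $\int f\,dm_x=E(f(T))(x)$ defines a kernel $m$ for $a$ with marginal $\mu$. By this formula, the map $\varphi(x)f(y)\mapsto f(T)\varphi$ extends to an isometry
\begin{equation}\label{iso}
L^2\big(X\times\C,\ m_x(dy)P(dx)\big)\longrightarrow L^2(M).
\end{equation}

\emph{Step 1: a maximal kernel.}
Call a measure \emph{planar} if its affine hull is $\R^2$. Let $\mathcal K$ be the class of kernels $m'$ for $a$ with marginal $\mu$ such that, almost everywhere,
\[
\supp m_x\subset\supp m'_x,\qquad\text{and}\qquad m'_x=m_x\ \text{ unless $m'_x$ is planar}.
\]
This class contains $m$ and is closed under countable convex combinations. By mixing a maximizing sequence, we find $m'\in\mathcal K$ for which the set $X^2=\{x:m'_x\text{ is planar}\}$ has the largest possible measure.

If $X^2$ is not null, apply Lemma \ref{reg} to $m'$ on $X^2$, and call the result $m'$ again. We obtain a countable partition $(X_i)$ of $X^2$ and planar measures $\overline m_i$ such that
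\begin{equation}\label{pieces}
m'_x\ge\tfrac12\overline m_i,\qquad\supp m_x\subset\supp\overline m_i\qquad(x\in X_i).
\end{equation}
The second assertion holds because almost every member of a family of measures is carried by the support of their average. Thus the new $m'$ still belongs to $\mathcal K$, with the same set $X^2$. Put $C_i=\conv\supp\overline m_i$.

Outside $X^2$ we have $m'=m$. Divide the complement of $X^2$ into $X^0$ and $X^1$ according to the dimension of $L_x=L(m_x)$. For $x\in X^1$, let $I_x$ be the segment $\conv\supp m_x$.

\emph{Step 2: for almost every $x\in X^1$, the segment $I_x$ misses the interior of every $C_i$.}
Let $\mathcal G$ be a countable uniformly dense subset of the strictly positive continuous functions on $\sigma(T)$. For a probability measure $\rho$ on $\sigma(T)$ and $g\in\mathcal G$, put $\rho^g=g\rho/\int g\,d\rho$. Every finitely supported probability measure on $\supp\rho$ is a weak limit of measures $\rho^g$. So the barycenters of the $\rho^g$ are dense in $\conv\supp\rho$.

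Suppose the assertion fails for some $i$. By countability, there are a set $W\subset X^1$ of positive measure and $g,g_1,g_2,g_3\in\mathcal G$ with the following property. The barycenters of the three measures $\overline m_i^{\,g_k}$ span a nondegenerate triangle that contains $\bary(m_x^g)$ for every $x\in W$.

Let $\rho_x$ be the convex combination of the $\overline m_i^{\,g_k}$ with barycenter $\bary(m_x^g)$. It is planar. There is a constant $K$ such that $m_x^g\le Km_x$ and $\rho_x\le K\overline m_i$ on $W$. Define
\[
m''_x=
\begin{cases}
m_x+\varepsilon(\rho_x-m_x^g),&x\in W,\\[2pt]
m'_x+\dfrac{\varepsilon}{P(X_i)}\displaystyle\int_W(m_{x'}^g-\rho_{x'})\,dP(x'),&x\in X_i,\\[6pt]
m'_x,&\text{otherwise}.
\end{cases}
\]
Masses, barycenters and the marginal are unchanged. For small $\varepsilon>0$ we have $m''_x\ge\frac12m_x+\varepsilon\rho_x$ on $W$ and $m''_x\ge\frac14\overline m_i$ on $X_i$. So $m''\in\mathcal K$, and $m''_x$ is planar on $X^2\cup W$. This contradicts maximality.

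\emph{Step 3: the three projections.}
At most countably many lines $L$ satisfy $P\{x\in X^1:L_x=L\}>0$. Let $X^{\mathrm{at}}$ be the set of $x\in X^1$ for which $L_x$ is one of these lines, and let $Y=X^1\setminus X^{\mathrm{at}}$. Define
\[
e_0=1_{X^0},\qquad e_1=1_Y,\qquad e_2=1_{X^2\cup X^{\mathrm{at}}} .
\]
Let $Z\subset Ae_1$ be the algebra of bounded measurable functions of $L_x$ on $Y$. It is diffuse if $e_1\neq0$, because each line occurs only on a null subset of $Y$.

On $X^0$ we have $m_x=\delta_{a(x)}$. By \eqref{iso}, $Te_0=ae_0$ and $T^*e_0=a^*e_0$. So (0) holds and $e_0$ commutes with $T$.

\emph{Step 4: $1_{X_i}T_ke_1=0$ for every $i$ and for $k=1,2$.}
Only countably many lines contain a nondegenerate segment of the boundary of the convex set $C_i$. By Step 2 and the definition of $Y$, the set $I_x\cap C_i$ therefore has at most one point for almost every $x\in Y$. So the restriction of $m_x$ to $C_i$ is zero or is concentrated at one point. Let $\varphi(x)$ be the $k$th coordinate of that point. Put $\varphi(x)=0$ if the restriction is zero or $x\notin Y$. Then $\varphi\in Ae_1$, and \eqref{iso} gives
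\[
1_{C_i}(T)\,T_ke_1=1_{C_i}(T)\,\varphi .
\]
By \eqref{pieces} and \eqref{iso}, $1_{X_i}\le1_{C_i}(T)$. Multiplying on the left by $1_{X_i}$ gives $1_{X_i}T_ke_1=1_{X_i}\varphi=0$.

\emph{Step 5: if $p,p'\le1_{X^1}$ are projections in $A$ with $L_{x'}\ne L_x$ for all $x'\in p'$ and $x\in p$, then $p'T_kp=0$.}
For $x\in X^1$, write $L_x$ as the zero set of
\[
\ell_x(y)=\alpha(x)y_1+\beta(x)y_2+\gamma(x),\qquad\alpha(x)^2+\beta(x)^2=1,
\]
with coefficients that are Borel functions of the line. They are bounded, since $L_x$ meets $\sigma(T)$. Extend them by zero outside $X^1$. By \eqref{iso}, and then by taking adjoints,
\begin{equation}\label{line}
T_1\alpha+T_2\beta+\gamma=0=\alpha T_1+\beta T_2+\gamma .
\end{equation}

Decompose $L^2(M)$ as a direct integral of Hilbert spaces $H_{x',x}$ over $X\times X$, so that left and right multiplication by $\varphi\in A$ act as $\varphi(x')$ and $\varphi(x)$. For each monomial $f(y_1,y_2)$, choose a section representing the vector $f(T_1,T_2)$. Extending linearly gives maps
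\[
\Phi_{x',x}\colon\C[y_1,y_2]\to H_{x',x}.
\]
Multiply the first identity in \eqref{line} on the left, and the second on the right, by monomials in $T_1,T_2$. This shows that, for almost every $(x',x)\in X^1\times X^1$, the map $\Phi_{x',x}$ vanishes on the ideal generated by $\ell_x$ and $\ell_{x'}$. Also $\Phi_{x',x}(1)=0$ almost everywhere off the diagonal, since the vector $1$ commutes with $A$.

If $L_{x'}\ne L_x$, this ideal is either the whole ring (for parallel lines) or the maximal ideal of the intersection point. In both cases the ideal and the constants together span the ring. So $\Phi_{x',x}=0$ almost everywhere on $p'\times p$. Evaluating at $y_k$ gives $p'T_kp=0$.

\emph{Step 6: conclusion.}
Let $p$ be a projection in $Z$. The lines occurring on $p$ are different from those occurring on $X^1\setminus p$. Steps 3, 4 and 5 therefore give $(1-p)T_kp=0$ for $k=1,2$. So $T$ commutes with $Z$, and hence with $e_1$ and $e_2$. Multiplying \eqref{line} by $e_1$ proves (1).

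The kernels $m$ and $m'$ have the same marginal and agree outside $e_2$. So they have the same average over $e_2$, namely $\law(Te_2)$. On $e_2$ the hulls $L(m'_x)$ take countably many values. Lemma \ref{reg} now gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Put $\mu=\law(T)$, and suppose that $\law(a)\unlhd\mu$. Then $a$ has a kernel with marginal $\mu$ of the form
\[
m_x=\theta(x)\delta_{a(x)}+(1-\theta(x))\rho_x,\qquad\rho_x\ll\mu,
\]
with $0\le\theta\le1$ and each $\rho_x$ a probability measure. Where $\theta(x)<1$ we have $\bary(\rho_x)=a(x)$, and hence $L(m_x)=L(\rho_x)$. Lemmas \ref{hulls} and \ref{closed} give $a\in E(\mathcal O(T))$.

Conversely, let $M$ have separable predual, let $A$ be coarse, and let $a\in E(\mathcal O(T))$. We may assume $a=E(T)$. Apply Proposition \ref{structure}.

If $e_1\ne0$, choose a self-adjoint $z\in Z$ whose distribution on $e_1$ has no atoms. The vector $\xi=(T-a)e_1$ lies in $L^2(M)\ominus L^2(A)$, satisfies $\xi=e_1\xi e_1$, and commutes with $z$. By coarseness we may view it as an element of $L^2(X\times X,P\otimes P;\ell^2)$. It is supported on $\{(x',x)\in e_1\times e_1:z(x')=z(x)\}$, which is a null set. Hence $\xi=0$.

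Thus $T=a$ on $e_0+e_1$. Use the diagonal coupling on $e_0+e_1$, and the absolutely continuous coupling from Proposition \ref{structure}(2) on $e_2$. Their weighted sum shows that $\law(a)\unlhd\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
For necessity we may assume $a=E(T)$. Apply Proposition \ref{structure} and put
\[
\mathcal N=Ae_0\oplus(Z'\cap e_1Me_1)\oplus e_2Me_2 .
\]
This algebra contains $A$ and $T$. Let $\mu_\omega=\law(T_\omega)$. Then $\int\mu_\omega\,d\omega=\law(T)$. Also $\law(a_\omega)\prec\mu_\omega$, because $a_\omega$ is the expectation of $T_\omega$ onto $A_\omega$.

The fibers over $e_0$ satisfy (3) with $k=1$. The summand $e_2Me_2$, if nonzero, is a single fiber satisfying (1). Over $e_1$ the elements $\alpha,\beta,\gamma$ are central in $\mathcal N$, so each $\mu_\omega$ is carried by a line. These fibers satisfy (2) or (3), according to their type.

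For sufficiency, we first note that almost every $\mathcal N_\omega$ contains a normal $S_\omega$ with law $\mu_\omega$ whose expectation onto $A_\omega$ is $a_\omega$. In case (1) this is Theorem \ref{A}. In cases (2) and (3), a complex affine change of variable makes $\mu_\omega$, and hence $a_\omega$, real. We then use Lemma \ref{closed} with $n=1$, or the classical Schur--Horn theorem \cite{H}, respectively.

The norms of the $S_\omega$ are at most $\|T\|$. The requirements on $S_\omega\in\mathcal N_\omega$ are countably many Borel conditions: normality, the values of the $*$-moments, and the equations $\tau_\omega((S_\omega-a_\omega)b_\omega)=0$ for $b$ in a countable generating $*$-algebra of $A$ over $\mathbb Q(i)$. By the measurable selection principle \cite[\S14.3]{KR}, the $S_\omega$ can be chosen measurably. Then $S=\int^\oplus S_\omega\,d\omega$ is normal, has the same law as $T$, and satisfies $E(S)=a$.
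\end{proof}

\section{Two examples}

Both examples use an observation from \cite{MR}: if $E(S)=b$ and $\|S\|_2=\|b\|_2$, then $S=b$. Let $A_0$ be a masa in a II$_1$ factor $M_0$ with separable predual, and let $D_k\subset M_k(\C)$ be the diagonal algebra.

\begin{ex}[A parity obstruction]\label{parity}
Let $M$ have separable predual, let $T$ be a Haar unitary, and let $a=a^*\in A$ have the law of $\operatorname{Re}T$. Then $\law(a)\prec\law(T)$. We claim that $a\in E(\mathcal O(T))$ if and only if $\{a\}'\cap M$ has no summand of type I$_k$ with $k$ odd.

If $S$ is a Haar unitary with $E(S)=a$, then $\operatorname{Re}S=a$ by the observation. Hence
\[
S=a+i(1-a^2)^{1/2}s
\]
for a self-adjoint unitary $s\in\{a\}'\cap M$ with $E(s)=0$. Conversely, any such $s$ yields a Haar unitary with expectation $a$. A self-adjoint unitary with zero diagonal exists in every II$_1$ factor, by Corollary \ref{B}, and it exists in $M_k(\C)$ exactly when $k$ is even. The claim follows by central decomposition, as in the proof of Theorem \ref{D}.

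For instance, take $M=M_k(\C)\otimes M_0$, $A=D_k\otimes A_0$, and $a$ a generator of $1\otimes A_0$. Then $a$ is the expectation of a Haar unitary if and only if $k$ is even. So Theorem \ref{D} cannot be stated in terms of the two laws alone.
\end{ex}

\begin{ex}[Closed orbits of triples]\label{triples}
Let $M=M_k(\C)\otimes M_0$ and $A=D_k\otimes A_0$, and let $z$ be a self-adjoint generator of $A_0$. Let $S\in M_k(\C)$ be normal and let $d\in D_k$. Consider the commuting triples
\[
T=(\operatorname{Re}S\otimes1,\ \operatorname{Im}S\otimes1,\ 1\otimes z),\qquad
a=(\operatorname{Re}d\otimes1,\ \operatorname{Im}d\otimes1,\ 1\otimes z).
\]
Suppose that $T'\in\mathcal O(T)$ and $E(T')=a$. Then $T'_3=1\otimes z$, so $T'_1+iT'_2$ lies in $M_k(\C)\otimes A_0$. Almost every value of this matrix function is normal, has the eigenvalues of $S$, and has diagonal $d$. So $d$ is a diagonal of the matrix $S$. The converse is clear. Hence an extension of Theorem \ref{D} to triples would contain the Schur--Horn problem for normal matrices of every size.
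\end{ex}

\end{document}
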